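# $k$-Edge-Connected Components in Log-Diameter Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every constant $k$, the $k$-edge-connected components of an undirected graph can be found in massively parallel computation in essentially as few rounds as its connected components. With $n^{\delta}$ memory per machine, we need $O(\log D)$ rounds on graphs of diameter $D$ using total memory $O(m^{1+\gamma})$. Using total memory $O(m\log n)$, we need $O(\log n)$ rounds deterministically. Both round bounds are optimal under the one-cycle versus two-cycles conjecture. The results come from a deterministic reduction to a constant number of spanning forest computations. An Euler tour confines each small cut to a subgraph of comparable size, and a constant-depth recursion on chains of minimum cuts then separates the vertices of that subgraph.

## 1 Introduction

Connectivity is the benchmark problem of massively parallel computation (MPC) with small machines. When each machine holds $n^\delta$ words, connected components can be found in roughly $\log D$ rounds, where $D$ is the largest diameter of a component [ASSWZ18, BDELM19, CC22]. Andoni, Stein and Zhong [ASZ19] obtained such a bound for 2-edge-connectivity, and gave evidence that none holds for 2-vertex-connectivity.

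This leaves the question of whether edge connectivity of every fixed order is as easy as connectivity. We answer it for the all-pairs version of the problem.

**Definition 1.1.** Let $\lambda_G(u,v)$ be the maximum number of edge-disjoint paths between $u$ and $v$ in $G$. The *$k$-edge-connected components* of $G$ are the classes of the equivalence relation $\lambda_G(u,v)\ge k$. Computing them means naming the vertices so that two names agree exactly when their vertices are in the same class.

**Theorem 1.2.** *Fix $k\ge2$, $\delta\in(0,1)$ and $\gamma>0$. Let $G$ have $n$ vertices, none of them isolated, $m$ edges, and components of diameter at most $D$, where $D\ge 2$. In MPC with $O(n^\delta)$ memory per machine, the $k$-edge-connected components of $G$ can be computed*

1. *deterministically, in $O(\log n)$ rounds with total memory $O(m\log n)$;*
2. *with high probability, in $O(\log D)$ rounds with total memory $O(m^{1+\gamma})$;*
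3. *with high probability, in $\log D\cdot(\log\log n)^{O(1)}$ rounds with total memory $\widetilde O(m)$.*

Hidden constants may depend on $k$, $\delta$ and $\gamma$, and $\widetilde O$ hides factors polylogarithmic in $n$.

The first two round bounds are conditionally optimal. Replacing each edge by $k$ paths of length two reduces connectivity to our problem, and increases the diameter by only a constant factor. Under the one-cycle versus two-cycles conjecture, connectivity needs $\Omega(\log n)$ rounds in general, and $\Omega(\log D)$ rounds for $D\ge\log^{1+\Omega(1)}n$ [BDELM19].

Sequentially, the problem takes nearly linear time [HKP07], and even linear time for fixed $k$ [Kor25]. In parallel, the case $k=2$ is covered by [ASZ19], and for $k=3$ cycle-space sampling reduces the problem to computations on a spanning tree [PT11]. For general $k$, Khuller and Schieber [KS91] handle a single pair of vertices in $O(k^2\log n)$ time, but repeating this over many pairs takes at least quadratic space. Parter [Par19] finds cuts of constant size in distributed networks, with an overhead of $D^{O(k)}$. For the global minimum cut, the known bounds include $O(\log^3n)$ depth [GG18], and $O(\log n\log\log n)$ MPC rounds for a $(2+\epsilon)$-approximation [GN20]. For $k\ge4$, we know of no earlier algorithm that achieves any of the three bounds in Theorem 1.2.

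The same algorithm gives all connectivity values up to $k$, and it also runs on a PRAM.

**Corollary 1.3.** *Within each of the bounds of Theorem 1.2, we can assign $k$ words to every vertex so that $\min\{k,\lambda_G(u,v)\}$ can be read from the words of $u$ and $v$. This can also be done with high probability in $O(\log n)$ time on a CRCW PRAM with $O(m\log n)$ processors.*

Several of our ingredients are adapted from earlier work:

- Finding augmenting paths through connectivity and pointer jumping goes back to [KS91].
- Recursing on the layers between consecutive minimum cuts is due to Marx, O'Sullivan and Razgon [MOR13].
- Contracting the far side of a cut goes back to Gomory and Hu [GH61]. Liu, Peng and Sellke [LPS19] combine this recursion with local cut search.
- Growing a source set past its farthest minimum cut is the branching rule for important separators [Mar06, CLL09]. A sequential local version appears in [ALLS26].
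- Searching from a few sources at each volume scale comes from local cut algorithms [CHILP17, FNSYY20].
- Viewing a small cut as a few intervals of an Euler tour is standard in connectivity oracles [PT07].

The main new step is a parallel form of local search. A sequential local algorithm extends an augmenting path by exploring the graph one edge at a time. We instead extend it along a precomputed segment of an Euler tour, which can be fetched in a constant number of rounds.

Our results leave two natural questions:

1. Can Part 3 be improved to $O(\log D+\log\log n)$ rounds, as for connectivity? All of our loss comes from the spanning forest routine, whose trees may be much deeper than $D$.
2. Our total memory carries a factor of $k^{O(k)}$. Can this be made polynomial in $k$ without using more rounds?

### 1.1 Paper Organization

Section 2 collects notation and known tools. Section 3 states two subroutines and derives Theorem 1.2 from them. Section 4 shows how to compute with small flows in parallel. Sections 5 and 6 use this to construct the two subroutines.

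## 2 Preliminaries

### 2.1 General Notation

Graphs are undirected and unweighted. They may have parallel edges but no loops, and $m\le n^{O(1)}$. Throughout we set $c=k-1$, so the goal is to tell apart exactly the pairs with $\lambda_G(u,v)\le c$.

For a vertex set $S$, we write $\partial S$ for the set of edges with exactly one end in $S$, and $\mathrm{vol}(S)$ for the sum of the degrees in $S$. For disjoint sets $A$ and $B$, an *$(A,B)$-cut* is a set $S$ with $A\subseteq S\subseteq V\setminus B$. Its *size* is $|\partial S|$. In a connected graph, both sides of a minimum $(u,v)$-cut induce connected subgraphs.

*Contracting* a vertex set, connected or not, identifies its vertices and discards loops. The cuts of the contracted graph are the cuts that do not split the set. The *diameter* of a graph means the largest diameter of one of its components. Contracting a set in a connected graph does not increase the diameter.

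### 2.2 Flows and Minimum Cuts

Each edge consists of two opposite *arcs*. A *flow* $f$ assigns values in $\{-1,0,1\}$ to arcs, with opposite arcs receiving opposite values. An arc of value $1$, and also its edge, *carries flow*. The *length* of $f$ is the number of such arcs.

An *$(A,B)$-flow of value $j$* is a flow stored as $j$ edge-disjoint directed trails from $A$ to $B$. The *residual graph* $H_f$ of a graph $H$ consists of the arcs of value at most $0$.

**Lemma 2.1.** *Let $f$ be an $(A,B)$-flow of value $j$ in $H$. Every $(A,B)$-cut $U$ has $|\partial U|\ge j$, with equality exactly when no arc of $H_f$ leaves $U$. If $H_f$ has no path from $A$ to $B$, then the vertices that cannot reach $B$ in $H_f$ form a minimum $(A,B)$-cut, of size $j$.*

*Proof.* The values of the arcs leaving $U$ sum to $j$, and each is at most $1$. No residual arc leaves the set of vertices that cannot reach $B$. ∎

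**Lemma 2.2.** *If $S$ is an $(A,B)$-cut and $W$ is a minimum $(A,B)$-cut, then $|\partial(S\cup W)|\le|\partial S|$ and $|\partial(S\cap W)|\le|\partial S|$.*

*Proof.* Both sets are $(A,B)$-cuts, so both have size at least $|\partial W|$. By submodularity their sizes sum to at most $|\partial S|+|\partial W|$. ∎

### 2.3 Spanning Forests in MPC

In each MPC round, a machine computes locally and then sends and receives $O(n^\delta)$ words. Sorting, prefix sums and maxima, copying, and batches of table lookups take $O(1)$ rounds deterministically, with linear total memory [Goo99, GSZ11]. We solve many instances side by side by applying each such step to their disjoint union.

An *Euler tour* of a tree is a closed walk that uses each arc once, stored as an indexed sequence. We use the following known algorithms.

**Lemma 2.3.** *Let $H$ have $N\le n^{O(1)}$ vertices and edges, and diameter at most $d$, where $d\ge2$. A spanning forest of $H$, with an Euler tour of each of its trees, can be computed in either of the following ways.*

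1. *Deterministically, in $O(\log n)$ rounds with total memory $O(N)$, by simulating the PRAM algorithms of [SV82, TV85].*
2. *With high probability, in $O(\alpha\log d)$ rounds, so that the trees have diameter $d^{O(\alpha)}$ [ASSWZ18, ASZ19]. Here $\alpha=O(1)$ if the total memory is $N^{1+\gamma}$ for a constant $\gamma>0$, and $\alpha=O(\log\log n)$ if it is $\widetilde O(N)$.*

The algorithms cited in the second item succeed with constant probability and report failure, so we run $O(\log n)$ copies of them.

Tours also give paths. If a walk in a tree uses each arc at most once, then deleting its pairs of opposite arcs leaves the path between its ends, in order.

### 2.4 Keeping Diameters Short

To treat the three parts of Theorem 1.2 together, let $\Lambda$ stand for $\log n$, $\log D$, or $\log D\cdot(\log\log n)^{O(1)}$, respectively. We call a quantity *short* if it is at most $2^{O(\Lambda)}$. We call a computation *fast* if it takes $O(\Lambda)$ rounds.

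In these terms, Lemma 2.3 is fast on graphs of short diameter, and it returns trees of short diameter. Each use of the lemma may increase the hidden constants, but we will chain only a constant number of uses. When we count *space*, we count the size of the input to Lemma 2.3, and add its overhead at the end.

**Lemma 2.4.** *Deleting $L$ edges from a graph of diameter $d$ leaves a graph of diameter at most $(L+1)(2d+1)$.*

*Proof.* The deletion splits a breadth-first tree of a component into at most $L+1$ subtrees, each of diameter at most $2d$. A shortest path in the remaining graph contains at most $2d+1$ vertices of each subtree. ∎

## 3 High Level Outline

We treat the components of $G$ separately, so assume from now on that $G$ is connected.

The first subroutine handles all small minimum cuts that happen to separate two given vertices.

**Theorem 3.1.** *Let $H$ be a connected graph of short diameter, with distinct vertices $s$ and $t$. There is a fast procedure $\mathrm{Separate}(H,s,t)$, using space $O(|E(H)|)$, that gives each vertex a label of $O(1)$ words such that:*

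1. *If $u$ and $v$ have different labels, then $\lambda_H(u,v)\le c$.*
2. *If some minimum $(u,v)$-cut has size at most $c$ and is also an $(s,t)$-cut, then $u$ and $v$ have different labels.*

Running it on $G$ for enough pairs $(s,t)$ would take too much space. We therefore confine each cut to a subgraph whose size is proportional to the smaller side of the cut. For this we use a tour of the whole graph.

Compute a spanning tree of $G$. For each non-tree edge $\{u,v\}$, attach to $u$ a new leaf that stands for $v$. The resulting tree $T^+$ has short diameter, and its edges correspond one-to-one to those of $G$. An Euler tour of $T^+$, read in $G$, is a closed walk $e_0,\dots,e_{2m-1}$ that uses every arc of $G$ exactly once. We call it *the tour*, and say that *position* $x$ is at the tail of $e_x$. Each vertex $v$ has $\deg(v)$ positions.

**Definition 3.2.** Let $q=3(c+1)$, and let $g\le 2m$ be a power of two. The *$g$-grid* is the set of positions divisible by $g$. A *$g$-net* is a nonempty set of the form
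$$M=\{x \text{ in the $g$-grid} : x/g\equiv r \pmod q\}.$$
It cuts the cyclic tour into *segments* of at most $2qg$ arcs each. We write $B(M)$ for the set of vertices at the positions in $M$.

There are at most $q$ nets for each $g$, and every segment ends at a vertex of $B(M)$.

**Lemma 3.3.** *Let $S$ be a nonempty vertex set with $|\partial S|\le c$ and $\mathrm{vol}(S)\le m$. For some $g$, the set $S$ has a position in the $g$-grid and is disjoint from $B(M)$ for some $g$-net $M$.*

*Proof.* At most $c$ arcs of the tour leave $S$, so the positions of $S$ form at most $c+1$ intervals. The same holds for $V\setminus S$, whose volume is at least that of $S$.

Let $g$ be the largest power of two that is at most $\max\{1,\mathrm{vol}(S)/(c+1)\}$. Both $S$ and $V\setminus S$ have an interval of at least $g$ positions, so both have a grid position. Since $\mathrm{vol}(S)<2(c+1)g$, the number of grid positions in $S$ is at most
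$$\mathrm{vol}(S)/g+(c+1)<q.$$

If the grid has at least $q$ positions, then there are $q$ disjoint nets, and one of them avoids $S$. Otherwise each net is a single position, and we take one outside $S$. ∎

The second subroutine uses $B(M)$ as a set of sinks.

**Theorem 3.4.** *Suppose the tour and the adjacency lists of $G$ are stored. Let $M$ be a $g$-net and let $s\notin B(M)$. There is a fast procedure $\mathrm{Enclose}(M,s)$, using additional space $O(g)$, that returns $O(1)$ vertex sets such that:*

1. *Each returned set $W$ is an $(s,B(M))$-cut with $|\partial W|\le c$ and $\mathrm{vol}(W)=O(g)$.*
2. *Each $(s,B(M))$-cut $S$ with $|\partial S|\le c$ and $G[S]$ connected is contained in a returned set.*

Figure 1 combines the two subroutines.

> **$\mathrm{Components}(G)$**
>
> *Input:* a connected graph $G$.
>
> *Output:* vertex names that identify its $(c+1)$-edge-connected components.
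>
> 1. Compute the tour.
> 2. In parallel for every power of two $g\le2m$, every $g$-net $M$, and every position of the $g$-grid whose vertex $s$ is not in $B(M)$:
>    - (a) Run $\mathrm{Enclose}(M,s)$.
>    - (b) For each returned set $W$, contract $V\setminus W$ to a vertex $t$, obtaining a graph $G_W$. Start a *run* of $\mathrm{Separate}(G_W,s,t)$.
> 3. The *signature* of $v$ is the set of pairs (run, label of $v$ in that run), over all runs with $v\in W$.
> 4. Give two vertices the same name exactly when they have the same signature.
>
> **Figure 1:** Computing the $(c+1)$-edge-connected components.

*Proof of Theorem 1.2.* Suppose first that $\lambda_G(u,v)>c$. Each returned set $W$ has $|\partial W|\le c$, so it contains both vertices or neither. If it contains both, then $\lambda_{G_W}(u,v)\ge\lambda_G(u,v)>c$, and their labels agree by Theorem 3.1. Hence $u$ and $v$ have the same signature.

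Now suppose that $\lambda_G(u,v)\le c$. Let $S$ be the side of smaller volume of a minimum cut between them, and assume that $u\in S$. Then $G[S]$ is connected and $\mathrm{vol}(S)\le m$. By Lemma 3.3, Step 2 tries a net $M$ and a vertex $s\in S$ with $S\cap B(M)=\emptyset$. By Theorem 3.4, it obtains a set $W\supseteq S$.

If $v\notin W$, then the signatures differ. If $v\in W$, then $S$ is a minimum $(u,v)$-cut of $G_W$ that contains $s$ and not $t$. By Theorem 3.1, the signatures again differ.

It remains to bound the resources. Each graph $G_W$ is connected, has diameter at most $D$, and has $O(g)$ edges. For each $g$ there are $O(m/g)$ calls to Enclose, and each takes space $O(g)$ together with its runs. Thus Step 2 is fast and takes space $O(m\log n)$ over all $g$.

For Step 4 in Part 1, sort each signature into a list. Repeatedly group each list into consecutive pairs, padding with a dummy entry if needed, and replace each pair by its rank among all distinct pairs. This preserves equality and inequality of lists. After $O(\log n)$ iterations every nonempty list has one entry.

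For Step 4 in Parts 2 and 3, assign a random string of $\Theta(\log n)$ bits to each distinct pair (run, label). Name each vertex by the XOR of the strings in its signature. This takes $O(1)$ rounds and is correct with high probability.

Finally, every call to Lemma 2.3 is made on a graph of size $O(m\log n)$. Its overhead gives the three memory bounds, where in Part 2 we apply it with $\gamma/2$. ∎

*Proof of Corollary 1.3.* Compute the components for each threshold $1,\dots,k$. The value $\min\{k,\lambda_G(u,v)\}$ is the number of thresholds at which $u$ and $v$ get the same name.

For the PRAM bound, use the randomized version of Step 4. The algorithm, as implemented in the following sections, then consists of a constant number of stages. Each stage is a sort, a prefix computation, a call to Lemma 2.3, or a doubling loop with $O(\log n)$ iterations of constant-time table lookups. Each of these takes $O(\log n)$ time with a linear number of processors. ∎

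## 4 Searching the Residual Graph of a Small Flow

Both subroutines need directed reachability. This is affordable because the one-way arcs of our residual graphs lie on a constant number of trails.

**Lemma 4.1.** *Let $H$ have short diameter, and let $f$ be a flow of short length given as at most $c+1$ trails. Each of the following can be computed fast and in linear space:*

1. *the strongly connected components of $H_f$;*
2. *for a set $A$, the vertices that $A$ reaches in $H_f$, and the vertices that reach $A$;*
3. *for sets $A$ and $Z$ such that $A$ reaches $Z$, a short path in $H_f$ from $A$ to $Z$ whose only vertex in $Z$ is its last.*

*Proof.* Let $L$ be the length of $f$. Delete the edges that carry flow, and call the remaining components *clusters*. By Lemma 2.4 they have short diameter, so we can compute a spanning tree of each one fast. Every cluster is strongly connected in $H_f$.

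Let *slot* $(i,p)$ denote the $p$-th vertex of the $i$-th trail, counting from $p=0$. A *step* moves from $(i,p)$ to $(i,p-1)$. A *jump* moves between two slots of the same cluster. One slot reaches another in $H_f$ exactly when it does so by steps and jumps. A cluster with no slot is a whole component of $H$.

**Reachability.** Since steps go backwards, the slots reachable from a slot $a$ with at most $h$ jumps form a prefix of each trail. Let $R_h(a)_i$ be the last index of this prefix on trail $i$, or $-1$ if the prefix is empty.

The entry $R_1(i,p)_{i'}$ is the largest index on trail $i'$ of a slot that shares a cluster with one of $(i,0),\dots,(i,p)$. So $R_1$ can be computed by sorting and prefix maxima. Every slot of a prefix is reached from the last one by steps alone, which gives
$$R_{h+h'}(a)=\max_{i\,:\,R_h(a)_i\ge0}\;R_{h'}\bigl(i,R_h(a)_i\bigr).\tag{1}$$
Here the maximum is coordinatewise.

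No route needs more jumps than there are slots. Hence $O(\log(L+2))$ doubling iterations of (1) give the full reachability vector $R_\infty(a)$ of every slot. Two slots are in the same strongly connected component exactly when these vectors agree. This proves the first item.

Given $A$, let $v_0$ record, for each trail, its last slot in a cluster that meets $A$, or $-1$ if there is none. Let $v_h$ describe the prefixes reachable from these slots with at most $h$ jumps. As in (1), $v_{h+2^r}$ is obtained from $v_h$ and $R_{2^r}$. During the same doubling loop we can therefore compute $v_h$ for all $h$ up to the number of slots.

The set $A$ reaches the clusters that it meets, and the clusters that have a slot covered by some $v_h$. Reversing all trails reverses $H_f$, so we can also find the vertices that reach $A$. This proves the second item.

**Paths.** The *level* of a reachable slot is the least $h$ for which $v_h$ covers it. Order the reachable slots by level, then by trail, and then by decreasing index.

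Let $Y$ be a reachable cluster that does not meet $A$. Let $(i,p)$ be its first slot in this order, and let $h$ be the level of that slot. We claim that $p<(v_h)_i$. Suppose instead that $(i,p)$ is the last slot of its prefix. If $h=0$, then $Y$ meets $A$. If $h\ge1$, then $(i,p)$ was reached by a jump from a slot of $Y$ of smaller level. Both are contradictions.

So $(i,p+1)$ also has level $h$ and comes earlier in the order. It therefore lies in another cluster. We call the residual arc from $(i,p+1)$ to $(i,p)$ the *entry arc* of $Y$.

Following entry arcs backwards leads to clusters with earlier and earlier first slots, and so it ends at a cluster that meets $A$. Thus the entry arcs and the spanning trees of the reachable clusters form a forest. Each tree of this forest contains exactly one cluster that meets $A$, and its entry arcs point away from that cluster. Each tree joins at most $L+1$ clusters, so it has short diameter.

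Choose a reachable vertex $z\in Z$ and a vertex $a\in A$ in the same tree. The tree path from $a$ to $z$ is a path of $H_f$. We read it off an Euler tour of the tree, and cut it at its first vertex in $Z$. ∎

Updating the flow is simpler.

**Lemma 4.2.** *Let $f$ be an $(A,B)$-flow in $H$ of value $j\le c$ and short length. Let $P$ be a walk from $A$ to $B$ that uses distinct arcs of $H_f$. Suppose that $P$ is short once its pairs of opposite arcs are deleted. Then we can compute, fast and in linear space, an $(A,B)$-flow of value $j+1$ and short length. Each arc carrying the new flow either carried $f$ or lies on $P$.*

*Proof.* Add one unit along $P$. Each arc of $P$ has value at most $0$ and is used once, so the result is a flow, and its length is short. The net outflow of a vertex is nonnegative on $A$, nonpositive on $B$, and zero elsewhere. It sums to $j+1$ over $A$.

At each vertex, pair incoming with outgoing flow-carrying arcs as far as possible. This gives $j+1$ trails from $A$ to $B$, along with some closed trails. Pointer jumping numbers the arcs of the former and identifies the latter, which we discard. ∎

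Alternating the two lemmas at most $c+1$ times either finds a maximum $(s,t)$-flow or shows that its value exceeds $c$.

## 5 Separating Vertices via Recursion on Minimum Cuts

We now prove Theorem 3.1. A maximum flow exposes all minimum $(s,t)$-cuts at once [PQ80], and these cuts divide the graph into layers. We recurse into every layer in parallel, in a way that forces the flow value to increase.

Let $f$ be a maximum $(s,t)$-flow in the connected graph $H$, and let $j\ge1$ be its value. The *layers* are the strongly connected components of $H_f$. Order them as $Q_1,\dots,Q_r$, so that residual arcs between layers go from later layers to earlier ones.

**Lemma 5.1.** *We have $s\in Q_1$ and $t\in Q_r$, and $Q_1\cup\dots\cup Q_i$ is a minimum $(s,t)$-cut for every $i<r$. Each edge between two layers carries flow from the earlier layer to the later one. No minimum $(s,t)$-cut splits a layer.*

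*Proof.* Every vertex is joined to some trail by a path of edges that carry no flow. Hence in $H_f$ every vertex reaches $s$ and is reached from $t$. This places $s$ in the first layer and $t$ in the last.

No residual arc leaves $Q_1\cup\dots\cup Q_i$, so Lemma 2.1 shows that it is a minimum cut. An edge between two layers has no residual arc in the forward direction, so it carries flow in that direction. Finally, no residual arc leaves a minimum cut, so such a cut is a union of layers. ∎

For a layer $Q$, let $Q^-$ and $Q^+$ be the unions of the earlier and of the later layers. We single out a few vertices of $Q$:

- If $s\in Q$, then $s$ is the only *entrance* of $Q$. Otherwise, the entrances are the vertices of $Q$ with a neighbor in $Q^-$.
- If $t\in Q$, then $t$ is the only *exit* of $Q$. Otherwise, the exits are the vertices of $Q$ with a neighbor in $Q^+$.

By Lemma 5.1, a layer has at most $j$ entrances and at most $j$ exits.

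**Definition 5.2.** For an entrance $x$ and an exit $y\ne x$ of $Q$, the graph $H_{Q,x,y}$ is obtained from $H$ by contracting $Q^-\cup\{x\}$ to a new source $s$, and $Q^+\cup\{y\}$ to a new sink $t$.

This graph can be built from $j$ and the edges incident to $Q$, without knowing the order of the layers. The direction of the flow tells us whether an edge of $\partial Q$ goes to $Q^-$ or to $Q^+$. If $s\in Q$, there are no other edges. Otherwise, the number of edges from $Q^-$ to $Q^+$ is $j$ minus the number of edges from $Q^-$ to $Q$. In particular, $H_{Q,x,y}$ has at most $|E(H[Q])|+2j$ edges.

The next lemma shows that these graphs make progress, and that they retain the cuts we need.

**Lemma 5.3.**

1. *Every $(s,t)$-cut of $H_{Q,x,y}$ has size at least $j+1$.*
2. *Let $u,v\in Q$, and suppose that some minimum $(u,v)$-cut $S$ of $H$ is an $(s,t)$-cut. Then for some entrance $x$ and exit $y\neq x$, the graph $H_{Q,x,y}$ has an $(s,t)$-cut of size $|\partial S|$ that is a minimum cut between the images of $u$ and $v$.*

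*Proof.* An $(s,t)$-cut of $H_{Q,x,y}$ is an $(s,t)$-cut of $H$ that separates $x$ from $y$. It splits a layer, so it is not minimum. This proves the first item.

For the second item, let
$$S'=(S\cup Q^-)\cap(Q^-\cup Q).$$
The set $Q^-$ is either empty or a minimum $(s,t)$-cut. The set $Q^-\cup Q$ is either the whole vertex set or a minimum $(s,t)$-cut. Applying Lemma 2.2 at most twice shows that $S'$ is an $(s,t)$-cut with $|\partial S'|\le|\partial S|$. Since $S'\cap Q=S\cap Q$, it is again a minimum $(u,v)$-cut.

We claim that $S'$ contains an entrance $x$. If $s\in Q$, take $x=s$. Otherwise, suppose that $S'$ contains no entrance. Then no edge joins $Q^-$ to $S'\cap Q$, and so
$$|\partial(S'\cap Q)|=|\partial S'|-|\partial Q^-|=|\partial S'|-j.$$
This gives a smaller $(u,v)$-cut, which is a contradiction. The same argument, applied to the complement of $S'$ and to $Q^+$, gives an exit $y\notin S'$.

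So $S'$ contains $Q^-\cup\{x\}$ and avoids $Q^+\cup\{y\}$, and it survives the contraction. Contraction creates no new cuts, so $S'$ remains minimum. ∎

This leads to the recursion in Figure 2.

> **$\mathrm{Separate}(H,s,t)$**
>
> *Input:* a connected graph $H$ and distinct vertices $s,t$.
>
> *Output:* a label for every vertex of $H$.
>
> 1. If there is an $(s,t)$-flow of value $c+1$, give all vertices the same label and return.
> 2. Otherwise compute a maximum flow and its layers.
> 3. In parallel for every layer $Q$, entrance $x$ and exit $y\ne x$, run $\mathrm{Separate}(H_{Q,x,y},s,t)$.
> 4. Label each $v\in Q$ by the name of $Q$, followed by the labels of the images of $v$ in all the recursive calls for $Q$.
>
> **Figure 2:** Separating the pairs that have a small minimum cut between $s$ and $t$.

*Proof of Theorem 3.1.* By Lemma 5.3, the maximum flow value increases with each level of recursion. So there are at most $c+1$ levels, and we prove both items by induction from the last level.

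Suppose that $u$ and $v$ have different labels. If they are in different layers, then a union $Q_1\cup\dots\cup Q_i$ separates them, and its size is $j\le c$. Otherwise their images have different labels in a recursive call. By induction, a cut of size at most $c$ separates the images, and this is also a cut of $H$.

Conversely, let $S$ be a minimum $(u,v)$-cut of size at most $c$ that is an $(s,t)$-cut. Then Step 1 does not return. If $u$ and $v$ are in different layers, their labels differ. Otherwise Lemma 5.3 provides a recursive call in which the same hypothesis holds for their images, and the labels differ by induction.

Every graph in the recursion is a contraction of $H$, so it is connected and has short diameter. By Section 4, each level is fast. Only layers with at least two vertices make recursive calls, and each such layer contains an edge. The calls made from $H$ therefore have at most $c^2(2c+1)\,|E(H)|$ edges in total. Over all levels the space is $O(|E(H)|)$. A vertex takes part in at most $c^2$ calls of the next level, so labels have $O(1)$ words. ∎

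## 6 Enclosing Small Cuts Using Tour Segments

It remains to prove Theorem 3.4. Fix a $g$-net $M$ and write $B=B(M)$. We compute flows from a growing source set $A$ to $B$, while copying only a constant number of segments of the tour.

### 6.1 Augmenting Paths with Few Segments

We maintain a set of *loaded* segments, whose arcs are also called loaded. We also maintain an $(A,B)$-flow $f$ in $G$, with the following invariant:

$$\text{every arc that carries flow is loaded.}\tag{2}$$

Let $H$ be the subgraph of $G$ formed by $s$ and the edges that have at least one loaded arc. A vertex of $G$ is *open* if it belongs to $B$ or has an outgoing arc that is not loaded. Let $Z$ be the set of open vertices of $H$.

Because of the invariant, a search can stop as soon as it meets an open vertex.

**Lemma 6.1.** *A vertex cannot reach $B$ in $G_f$ if and only if it belongs to $H$ and cannot reach $Z$ in $H_f$.*

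*Proof.* Consider an open vertex outside $B$. It has an outgoing arc in a segment that is not loaded. By (2), all arcs of that segment are in $G_f$, and following them to the end of the segment leads to $B$. So every open vertex reaches $B$. This covers all vertices outside $H$, and it shows that every vertex that reaches $Z$ also reaches $B$.

Conversely, take a path in $G_f$ from a vertex of $H$ to $B$. Up to its first open vertex it uses only loaded arcs, so this part is a path to $Z$ in $H_f$. ∎

The procedure is shown in Figure 3. We define $\mathrm{Enclose}(M,s)$ to be $\mathrm{Grow}(\{s\})$, started with the zero flow and no loaded segments.

> **$\mathrm{Grow}(A)$**
>
> *Input:* a set $A\subseteq V(H)\setminus B$, the loaded segments, and an $(A,B)$-flow $f$.
>
> *Output:* a collection of $(A,B)$-cuts of size at most $c$.
>
> 1. While $A$ reaches $Z$ in $H_f$:
>    - (a) Find a short path $P$ in $H_f$ from $A$ to a vertex $z\in Z$, with no earlier vertex in $Z$.
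>    - (b) If $z\notin B$, choose an arc leaving $z$ that is not loaded. Load its segment, and append to $P$ the part of that segment from the chosen arc onwards.
>    - (c) Augment $f$ along $P$. If its value is now $c+1$, return.
> 2. Output the set $W$ of vertices of $H$ that cannot reach $Z$ in $H_f$.
> 3. In parallel for every vertex $w\notin W\cup B$ with a neighbor in $W$, run $\mathrm{Grow}(W\cup\{w\})$ on a copy of the current flow and loaded segments.
>
> **Figure 3:** Growing a source set past its farthest minimum cut.

**Lemma 6.2.** *Each iteration of Step 1 increases the value of $f$ by one and preserves (2). An iteration is fast, uses space $O(g)$, and keeps the length of $f$ short.*

*Proof.* The arcs of the path found in Step 1(a) leave vertices that are not open, so they were already loaded. The arcs appended in Step 1(b) were not loaded. They are therefore distinct from the earlier arcs, and by (2) they belong to $G_f$.

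The walk $P$ ends in $B$, and after Step 1(b) all of its arcs are loaded. The appended part is a walk in $T^+$, so deleting its pairs of opposite arcs leaves a path of $T^+$, which is short. Hence Lemma 4.2 applies and preserves (2).

Each iteration loads at most one segment, and the flow value never exceeds $c+1$. So at most $c+1$ segments are ever loaded, and $H$ has $O(g)$ edges. Each segment spans a subtree of $T^+$, so its image in $G$ has short diameter. A union of at most $c+1$ such subgraphs also has short diameter. Thus Lemma 4.1 applies to $H$.

The remaining operations take $O(1)$ rounds and space $O(g)$. A segment is copied from the stored tour. To decide whether a vertex is open, we check whether it has a position in $M$, and compare its degree with its number of loaded outgoing arcs. If that number is $b$ and the degree is larger, then one of the first $b+1$ arcs in its adjacency list is not loaded. ∎

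### 6.2 Branching on the Farthest Cut

*Proof of Theorem 3.4.* Consider a call that reaches Step 2 with a flow of value $j\le c$. By Lemma 6.1, $W$ is exactly the set of vertices that cannot reach $B$ in $G_f$, and it contains $A$. By Lemma 2.1, it is a minimum $(A,B)$-cut of $G$, of size $j$. No vertex of $W$ is open, so all arcs with tail in $W$ are loaded, and $\mathrm{vol}(W)=O(g)$. Since $s\in A$ in every call, this proves the first item.

Next we bound the recursion. Step 3 makes at most $j\le c$ calls. In each of them, $f$ is still a flow from the new source set to $B$. The vertex $w$ belongs to $H$, because the arcs leaving $W$ are loaded. It reaches $Z$ in $H_f$, because $w\notin W$. So every recursive call performs at least one augmentation. The first call does too, since $s$ is open at the start.

Each branch of the recursion therefore has at most $c+1$ calls and $c+1$ augmentations, and there are $c^{O(c)}$ calls in all. By Lemmas 4.1 and 6.2, the whole procedure is fast and uses space $O(g)$.

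For the second item, let $S$ be an $(s,B)$-cut with $|\partial S|\le c$ and $G[S]$ connected. Call an invocation $\mathrm{Grow}(A)$ *good* if $|\partial(S\cup A)|\le c$. The first invocation is good.

In a good invocation, $S\cup A$ is an $(A,B)$-cut of size at most $c$. The flow value cannot reach $c+1$, so the invocation outputs a set $W$. Applying Lemma 2.2 to $S\cup A$ and $W$ gives
$$|\partial(S\cup W)|\le|\partial(S\cup A)|\le c.$$

If $S\subseteq W$, we are done. Otherwise, since $G[S]$ is connected and $s\in S\cap W$, some vertex $w\in S\setminus W$ has a neighbor in $W$. This vertex is not in $B$, so Step 3 calls $\mathrm{Grow}(W\cup\{w\})$. That invocation is good, because $S\cup W\cup\{w\}=S\cup W$. The recursion has bounded depth, so some good invocation outputs a set containing $S$. ∎
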